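# Identifying a weak hidden charm pentaquark signal through its interference with the non-resonant background in electron-proton scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the search for the LHCb pentaquarks in $ep\to eJ/\psi p$ when the resonance is much weaker than the background. At a fixed number $N_S$ of resonance events, the significance that a kinematic cut can guarantee vanishes with the signal-to-background ratio. Weighting the events with the interference term gives instead $Z^2\to2\eta N_S$, where $\eta$ does not depend on the size, the $t$ dependence or the phase of the background. For $S$-wave pentaquarks and two standard Pomeron spin structures, $\eta$ lies between $1/8$ and $2/3$. With polarized protons, we prove a positive lower bound on $\eta$ that holds for every smooth background amplitude.

## I. INTRODUCTION

The LHCb Collaboration has observed three narrow structures, $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$, in the $J/\psi p$ spectrum of $\Lambda_b^0$ decay [1]. Triangle singularities can imitate resonances in such a decay [2], so formation in $\gamma p\to J/\psi p$ was proposed as an independent test [3]. The measurements of GlueX [4], $J/\psi$-007 and CLAS12 [5] have established no signal. The photocouplings may lie far below the vector meson dominance estimate [6], and recent dynamical calculations find the peaks strongly suppressed [7]. Future searches at JLab [8] and EicC [9] may therefore face a very small signal-to-background ratio.

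Yang, Cao, Liang and Wu [10] proposed to remove the Pomeron background by cuts on the final proton. Adding the two contributions incoherently, they found that the ratio for $P_c(4312)$ at JLab12 rises from 0.3 to 19. Related selections were studied in Ref. [11]. Interference was kept in the model fits and polarization studies of JPAC [12]. It was also invoked to explain a dip in the GlueX data [13], and the dependence of the line shape on the phase was recently scanned for pion beams [14]. These studies assume particular background amplitudes, whereas the data do not even fix the production mechanism [6,15].

In this paper we derive a ceiling on what any cut can guarantee, and we construct a statistic that exceeds it for weak signals at every relative phase. Our main result, Eq. (15), is a lower bound on the sensitivity that needs no model of the background. To our knowledge, no such bound has been given before.

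Three general ideas are borrowed. Our weight is an optimal observable in the sense of Ref. [16]. The background acts as the local oscillator of homodyne detection, and amplification by interference is familiar in resonance physics [17]. Decay angles are known to recover interference that cancels in integrated rates [18].

Section II sets up the amplitudes and the event rate. Section III contains the results and their derivations, and Sec. IV is a summary. All numbers are evaluations of closed expressions.

## II. FORMALISM

We consider unpolarized electrons and quasi-real photons, and neglect the longitudinal amplitude. In the $\gamma p$ c.m. frame the photon moves along $z$, and the $J/\psi$ is produced in the $xz$ plane at an angle $\theta$. Let $\Phi$ be the azimuth of the electron scattering plane. The photon is a mixture of the linear polarizations $\mathbf e_1=\mathbf e(\Phi)$ and $\mathbf e_2=\mathbf e(\Phi+\pi/2)$, with probabilities [19]

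$$\lambda_{1,2}=\frac{1\pm\epsilon}{2},\qquad \epsilon=\frac{2(1-y)}{1+(1-y)^2},$$

where $y$ is the fraction of the electron energy carried by the photon. For $P_c(4312)$, $\epsilon=0.998$ at EicC (3.5 GeV on 20 GeV) and $\epsilon=0.41$ at JLab12.

Let $\mathbf v$ be a real polarization vector of the $J/\psi$ in its rest frame. Near a resonance of mass $M$ and width $\Gamma$, the amplitude is

$$\mathcal A=B(\mathbf v,\mathbf e)+f(\xi)\,R(\mathbf v,\mathbf e),\qquad f=\frac1{\xi+i},\qquad \xi=\frac{2(W-M)}{\Gamma}.\tag{1}$$

Here $B$ and $R$ are $2\times2$ matrices in the canonical proton spin, linear in $\mathbf v$ and in $\mathbf e$. We use the narrow-width approximation, in which they are independent of $W$ across the peak. For a matrix $X$ we write $|X|^2=\frac12\mathrm{tr}\,X^\dagger X$.

### A. Non-resonant background

In the general result $B$ is arbitrary, provided that it is nonzero for almost every $\theta$. For explicit values we use a Pomeron amplitude,

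$$B=b(\theta)\,(\mathbf v\cdot O_\alpha\mathbf e)\,e^{-i\alpha\sigma_y/2},\tag{2}$$

where $O_\alpha$ is the rotation by $\alpha$ about $y$ and $b(\theta)$ is any nonvanishing complex function. The choice $\alpha=0$ conserves the spin projections. The choice $\alpha=\theta$ conserves the $s$-channel helicities, as in Ref. [12].

### B. Pentaquark

For electric dipole excitation and $S$-wave decay, the spin projectors give, up to a complex constant,

$$R=a\,\mathbf v\cdot\mathbf e+ia'\,\boldsymbol\sigma\cdot(\mathbf v\times\mathbf e).\tag{3}$$

Here $(a,a')=(1,1)$ for $J^P=\frac12^-$ and $(a,a')=(\frac23,-\frac13)$ for $\frac32^-$. The second is the amplitude of Ref. [10] at the pole, apart from a factor $E_\psi/M_\psi\simeq1.02$ in the longitudinal $J/\psi$ polarization. The general result covers two larger classes.

*Class A: any $J^P$ with relatively real couplings.* This includes every tree-level amplitude from a Hermitian Lagrangian that conserves $P$ and $T$, multiplied by an arbitrary overall phase.

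The antiunitary operator $PT$ leaves all momenta fixed and leaves real polarization vectors fixed up to a constant phase. On the proton spin it acts as $i\sigma_y$ times complex conjugation. It commutes with the vertices and with the projector on the spin states of the resonance. Hence $\sigma_yR^*\sigma_y=\zeta R$ with a constant phase $\zeta$. After a constant phase is removed, $R=r_0+i\mathbf r\cdot\boldsymbol\sigma$ with real coefficients, and therefore

$$RR^\dagger=R^\dagger R=|R|^2\,\mathbb 1.\tag{4}$$

*Class B: $S$-wave decay with arbitrary complex photocouplings.* This allows for rescattering phases between the multipoles.

Now $R$ does not depend on the outgoing direction, so we may take the axes $1,2,3$ along $\mathbf e$, $\hat z\times\mathbf e$ and $\hat z$. Write $R=\sum_iv_iR_i$. The reflection of axis 2 requires $R_1$ and $R_3$ to commute with $\sigma_2$, and $R_2$ to anticommute with it. The reflection of axis 1 also reverses $\mathbf e$. It requires $R_1$ to commute with $\sigma_1$, and $R_2$ and $R_3$ to anticommute with it. Thus

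$$R_i=r_iu_i,\qquad (u_1,u_2,u_3)=(\mathbb 1,\,i\sigma_3,\,i\sigma_2),\tag{5}$$

with complex numbers $r_i$.

### C. Event rate

Let the initial proton have polarization $\mathcal P$ along the unit vector $\mathbf m$, and let $\boldsymbol\ell$ be the lepton direction in $J/\psi\to\ell^+\ell^-$. For massless leptons, the decay sums the rate over two orthonormal vectors $\mathbf v\perp\boldsymbol\ell$. The recoil spin is not observed. With $x=(\theta,\Phi,\boldsymbol\ell,\mathbf m)$, the density of events in $d\xi\,dx$ is

$$n=n_0(x)+2\,\mathrm{Re}[f\,c(x)]+|f|^2n_R(x),\tag{6}$$

$$(n_0,\,c,\,n_R)=\sum_{k=1,2}\lambda_k\sum_{\mathbf v\perp\boldsymbol\ell}\tfrac12\mathrm{tr}\Big[(1+\mathcal P\,\mathbf m\cdot\boldsymbol\sigma)\,(B^\dagger B,\ B^\dagger R,\ R^\dagger R)\Big]_{\mathbf e=\mathbf e_k}.$$

Luminosity, flux and acceptance are included in $dx$. Variables that are not recorded are integrated out of $n_0$, $c$ and $n_R$. In all cases $|c|^2\le n_0n_R$. We define

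$$N_S=\pi\!\int\! n_R\,dx,\qquad \eta=\frac{\int|c|^2/n_0\,dx}{\int n_R\,dx}\le1,\qquad \bar\rho=\frac{\int n_R^2/n_0\,dx}{\int n_R\,dx}.\tag{7}$$

Here $N_S$ is the number of events that the resonance would give alone, and $\bar\rho$ is the peak signal-to-background ratio averaged over the signal. The overlap $\eta$ is unchanged when $B$ is multiplied by any nonvanishing complex function of $\theta$.

We assume that $\bar\rho$ is finite. If $n_0$ has zeros, this is arranged by dropping the points where $n_R/n_0$ is very large, which changes $\eta$ arbitrarily little.

## III. RESULTS AND DISCUSSIONS

### A. Cuts and interference weights

Consider the sum of a real weight $w(\xi,x)$ over the events. A cut is the special case in which $w$ takes the values 0 and 1. The expected significance is the shift of the mean divided by the Poisson standard deviation without the resonance. By the Cauchy–Schwarz inequality,

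$$Z[w]=\frac{\left|\int w\,(n-n_0)\right|}{\left(\int w^2n_0\right)^{1/2}}\le\|n-n_0\|,\qquad \|h\|^2\equiv\int\frac{h^2}{n_0}\,d\xi\,dx.$$

The line shape satisfies

$$\int|f|^2d\xi=\pi,\qquad\int f^2d\xi=0,\qquad\int|f|^4d\xi=\frac\pi2,\qquad\int f|f|^2d\xi=-\frac{i\pi}2.$$

Since $[2\,\mathrm{Re}(fc)]^2=2|fc|^2+2\,\mathrm{Re}(f^2c^2)$, we obtain

$$\|2\,\mathrm{Re}(fc)\|^2=2\eta N_S,\qquad \big\||f|^2n_R\big\|^2=\tfrac12\bar\rho N_S.\tag{8}$$

The triangle inequality then shows that every weight obeys

$$Z[w]\le\sqrt{2\eta N_S}+\sqrt{\bar\rho N_S/2}.\tag{9}$$

The relative phase is unknown, so let $c\to e^{i\varphi}c$. For a fixed weight, the interference contributes $2\,\mathrm{Re}[e^{i\varphi}\int wfc]$ to the shift, and this vanishes for some $\varphi$. Consequently

$$\min_\varphi Z[w]\le\sqrt{\bar\rho N_S/2}.\tag{10}$$

This is the ceiling on what any cut can guarantee. It is also the optimum of the incoherent treatment.

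The ceiling is avoided by the complex statistic

$$T=\sum_{\rm events}f(\xi)\,\frac{c(x)}{n_0(x)},\tag{11}$$

where $c$ is evaluated at $\varphi=0$. Because $\int f^2d\xi=0$, the real and imaginary parts of $T$ are uncorrelated under the background hypothesis, and each has variance $\sigma_T^2=\eta N_S/2$. A resonance with phase $\varphi$ shifts the mean by

$$\Delta T=e^{-i\varphi}\eta N_S-\frac{i\pi}2\int\frac{c\,n_R}{n_0}\,dx.$$

By Cauchy–Schwarz, the modulus of the last term is at most $\frac12N_S\sqrt{\eta\bar\rho}$. Hence $Z=|\Delta T|/\sigma_T$ satisfies, for every phase and every signal strength,

$$\left|Z-\sqrt{2\eta N_S}\right|\le\sqrt{\bar\rho N_S/2}.\tag{12}$$

For $\bar\rho\ll\eta$, the statistic saturates Eq. (9), and its $Z^2$ exceeds the ceiling (10) by the factor $4\eta/\bar\rho$. The smallest detectable resonance cross section then falls with the luminosity as $1/\mathcal L$, instead of $1/\sqrt{\mathcal L}$.

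The result $Z^2\to2\eta N_S$ is not special to the Breit–Wigner form. Any square-integrable causal line shape, such as a Flatté form, is analytic in the upper half plane and has $\int f^2d\xi=0$.

For large background samples, the test is a $\chi^2$ test with two degrees of freedom. Its $5\sigma$ threshold is 30.1 and its median is close to $Z^2+1$. We therefore require $Z^2=29$ for Eq. (11), and $Z^2=25$ for a cut.

### B. Pomeron background

We first use only $W$ and $t$, with unpolarized beams. For photons collinear with the beam, these variables fix the proton momentum and polar angle used in Ref. [10].

We sum over $\mathbf v$ and average over $\mathbf e=\hat x,\hat y$. Equations (2) and (3) give $n_0=|b|^2$ and $n_R=a^2+2a'^2$. The polarization $\hat y$ contributes $b^*a\cos\frac\alpha2$ to the interference. The polarization $\hat x$ contributes $b^*(a\cos\frac\alpha2\cos\alpha+a'\sin\frac\alpha2\sin\alpha)$. Their mean is

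$$c=b^*\sqrt z\,[az+a'(1-z)],\qquad z=\cos^2\frac\alpha2.$$

With full acceptance,

$$\eta=\frac{\big\langle z\,[az+a'(1-z)]^2\big\rangle_{\cos\theta}}{a^2+2a'^2}.\tag{13}$$

For $\alpha=0$ we have $z=1$, and for $\alpha=\theta$ the variable $z$ is uniform on $[0,1]$. The resulting values of $\eta$ are listed in Table I. The weight in Eq. (11) is proportional to $1/b(\theta)$, so it favors large angles without rejecting the forward events.

We now compare the methods for $P_c(4312)$. At this mass,

$$-t=(3.414-2.702\cos\theta)\ \mathrm{GeV}^2.$$

Let $\rho=\int n_R\,dx/\int n_0\,dx$ be the peak signal-to-background ratio before cuts.

The JLab12 cut of Ref. [10] requires a proton momentum above 3 GeV. This means $-t>4.138$ GeV$^2$, or $\cos\theta<-0.268$, and it keeps 36.6% of the signal. We take the quoted enhancement $19/0.3\simeq63$ and allow an optimal weight in $W$. The result is $Z^2=\frac12(0.366)(63\rho)N_S\simeq11.6\,\rho N_S$.

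To evaluate the ceiling (10), we take $n_0\propto u^{-4}$ with $u=1-t/m_s^2$ and $m_s=1.24$ GeV, the dipole shape fitted to GlueX data in Ref. [20]. Then $u$ runs from $u_-=1.463$ to $u_+=4.978$, and

$$\frac{\bar\rho}{\rho}=\langle n_0\rangle\langle n_0^{-1}\rangle=\frac{(u_-^{-3}-u_+^{-3})(u_+^5-u_-^5)}{15(u_+-u_-)^2}=5.12.\tag{14}$$

**Table I.** Number $N_S$ of resonance events needed for a median $5\sigma$ observation of $P_c(4312)$ with an ideal detector. The first row uses the background of Ref. [10], and the others use Eq. (14). The last four rows are sufficient at every phase, by Eq. (12). Their limits as $\rho\to0$ hold for any $b(\theta)$.

| Method | $\eta$ | $\rho=10^{-2}$ | $10^{-3}$ | $10^{-4}$ | $\rho\to0$ |
|---|---|---|---|---|---|
| Cut of Ref. [10] | | 220 | 2200 | 22000 | $2.2/\rho$ |
| Ceiling (10) in $W$ and $t$ | | 980 | 9800 | 98000 | $9.8/\rho$ |
| Eq. (11), $\frac32^-$, $\alpha=0$ | $2/3$ | 30 | 24 | 23 | 22 |
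| Eq. (11), $\frac12^-$, $\alpha=0$ | $1/3$ | 68 | 50 | 46 | 44 |
| Eq. (11), $\frac12^-$, $\alpha=\theta$ | $1/6$ | 167 | 105 | 93 | 87 |
| Eq. (11), $\frac32^-$, $\alpha=\theta$ | $1/8$ | 251 | 144 | 124 | 116 |

Relative to the ceiling, the required luminosity is lower by a factor of about 4–30 at $\rho=10^{-2}$, and 70–400 at $\rho=10^{-3}$. We claim no gain at the value $\rho=0.3$ of Ref. [10], where the cut already isolates the signal. The column $\rho=10^{-2}$ corresponds to $N_S/\rho\simeq3\times10^3$ to $2.5\times10^4$ background events under the peak, so the method is meant for future data sets.

### C. Arbitrary background

The values in Table I depend on the spin structure (2), and another background could have $\eta=0$. For example, take $R$ in class A and $B=R\,i\boldsymbol\sigma\cdot\mathbf N$, where $\mathbf N$ is the vector product of the photon and $J/\psi$ momenta. This amplitude conserves parity. By Eq. (4), $B^\dagger R$ is traceless, so the interference vanishes at all angles for unpolarized protons.

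Proton polarization removes all such blind backgrounds. Suppose that the luminosity is shared equally among both signs of $\mathbf m$ along three orthogonal axes. Suppose also that $\Phi$ and $\boldsymbol\ell$ are recorded with uniform acceptance. The acceptance in $\theta$ is arbitrary. **Then, for every background amplitude $B$,**

$$\boxed{\ \eta\ \ge\ \frac{\kappa}{10}\,\frac{\mathcal P^2}{3+\mathcal P^2}\,g(\epsilon),\qquad g(\epsilon)=\frac{\epsilon^2}{1+\sqrt{1-\epsilon^4}}.\ }\tag{15}$$

Here $\kappa=1$ for class A and $\kappa=2/3$ for class B. For the amplitudes (3), one may take $\kappa=5/3$ for $\frac12^-$ and $\kappa=4/3$ for $\frac32^-$.

We prove the bound at each $\theta$ in four steps. For a linear polarization $\mathbf e$, write $B=\sum_iv_iB_i$ and define

$$D=\sum_i|B_i|^2,\qquad S=\sum_i|R_i|^2.$$

Bars on $D$ and $S$ denote averages over the direction of $\mathbf e$.

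*Step 1: proton spin.* Let

$$C=\sum_k\lambda_k\sum_{\mathbf v\perp\boldsymbol\ell}B^\dagger R=C_0+\sum_jC_j\sigma_j,$$

where $j$ labels the three polarization axes. The two signs along axis $j$ give $c_\pm=C_0\pm\mathcal PC_j$. The corresponding backgrounds $n_\pm$ average to the unpolarized density $n_u$. Cauchy–Schwarz and the triangle inequality give

$$\frac12\left(\frac{|c_+|^2}{n_+}+\frac{|c_-|^2}{n_-}\right)\ge\frac{(|c_+|+|c_-|)^2}{4n_u}\ge\frac{\max(|C_0|^2,\ \mathcal P^2|C_j|^2)}{n_u}.$$

The maximum is at least the mean of its two arguments with weights $\mathcal P^2/(3+\mathcal P^2)$ and $3/(3+\mathcal P^2)$. Averaging over $j$ and using $|C|^2=|C_0|^2+\sum_j|C_j|^2$, we find

$$\left\langle\frac{|c|^2}{n_0}\right\rangle_{\mathbf m}\ge\frac{\mathcal P^2}{3+\mathcal P^2}\,\frac{|C|^2}{n_u}.\tag{16}$$

*Step 2: $J/\psi$ decay.* The decay measures only the symmetric part of the $J/\psi$ density matrix [21]. We show that this part is enough. At fixed $\mathbf e$, let

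$$F(\mathbf v)=B^\dagger R,\qquad X(\boldsymbol\ell)=\sum_{\mathbf v\perp\boldsymbol\ell}F(\mathbf v).$$

On the unit sphere, the quadratic form $F$ is the sum of a constant $F_0$ and a quadrupole $F_2$. Therefore $X=3F_0-F(\boldsymbol\ell)=2F_0-F_2(\boldsymbol\ell)$, and

$$\langle|X|^2\rangle_{\boldsymbol\ell}=4|F_0|^2+\langle|F_2|^2\rangle\ge\langle|F|^2\rangle_{\mathbf v}.$$

The last average is evaluated with

$$\langle v_iv_jv_kv_l\rangle=\frac{\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{15}.$$

In class A, Eq. (4) gives $|F|^2=|B|^2|R|^2$. The two factors are positive semidefinite quadratic forms in $\mathbf v$. Call their matrices $\mathsf D$ and $\mathsf S$, with traces $D$ and $S$. Then

$$\langle|F|^2\rangle=\frac{SD+2\,\mathrm{tr}\,\mathsf{SD}}{15}\ge\frac{(S+2s_{\min})D}{15},$$

where $s_{\min}\ge0$ is the smallest eigenvalue of $\mathsf S$. This gives $\kappa=1$ in general. For Eq. (3) the eigenvalues are $a^2,a'^2,a'^2$, which gives $\kappa=5/3$ and $4/3$.

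In class B, put $\beta_i=B_i^\dagger u_i$, so that $\sum_i|\beta_i|^2=D$. Write $F=\sum_{ij}v_iv_jF_{ij}$ with $F_{ij}$ symmetric. Since $u_j^\dagger u_i=-u_i^\dagger u_j$ for $i\ne j$,

$$F_{ii}=r_i\beta_i,\qquad F_{ij}=\tfrac12(r_j\beta_i-r_i\beta_j)\,u_i^\dagger u_j\quad(i\neq j).$$

Dropping the nonnegative term $|\sum_iF_{ii}|^2$ and using Lagrange's identity, we obtain

$$15\langle|F|^2\rangle\ge2\sum_{ij}|F_{ij}|^2=2\sum_i|r_i\beta_i|^2+SD-\Big|\sum_ir_i^*\beta_i\Big|^2.$$

The subtracted term is at most $3\sum_i|r_i\beta_i|^2$, and it is also at most $SD$. It is thus at most $2\sum_i|r_i\beta_i|^2+SD/3$, which gives $\kappa=2/3$.

In every case,

$$\langle|X|^2\rangle_{\boldsymbol\ell}\ge\frac{\kappa}{15}\,SD.\tag{17}$$

*Step 3: partial photon polarization.* Let $X_k$ and $D_k$ refer to $\mathbf e_k$, so that $D_1+D_2=2\bar D$. At the azimuth $\Phi$,

$$C=\lambda_1X_1+\lambda_2X_2,\qquad n_u\le\tilde D_1\equiv\lambda_1D_1+\lambda_2D_2.$$

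At $\Phi+\pi/2$ the same relations hold with $\lambda_1$ and $\lambda_2$ exchanged, which defines $\tilde D_2$. The sum of $\langle|C|^2/n_u\rangle_{\boldsymbol\ell}$ over the two azimuths is therefore bounded below by the quadratic form in $(X_1,X_2)$ with matrix

$$G=\Lambda\,\mathrm{diag}(\tilde D_1^{-1},\tilde D_2^{-1})\,\Lambda,\qquad\Lambda=\begin{pmatrix}\lambda_1&\lambda_2\\ \lambda_2&\lambda_1\end{pmatrix}.$$

We have $\det\Lambda=\epsilon$ and $4\lambda_1\lambda_2=1-\epsilon^2$. With $\delta=(1-\epsilon^2)/\epsilon^2$, direct multiplication gives

$$G^{-1}=\begin{pmatrix}D_1&0\\0&D_2\end{pmatrix}+\frac{\delta\bar D}{2}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\le\begin{pmatrix}D_1+\delta\bar D&0\\0&D_2+\delta\bar D\end{pmatrix}.$$

Inversion reverses this matrix inequality. Averaging over $\Phi$ and inserting Eq. (17), we find

$$\left\langle\frac{|C|^2}{n_u}\right\rangle_{\boldsymbol\ell,\Phi}\ge\frac\kappa{15}\,\langle S\,h\rangle_\Phi,\qquad h=\frac{D}{D+\delta\bar D}.\tag{18}$$

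*Step 4: azimuth.* Both $D$ and $S$ are nonnegative quadratic forms in $\mathbf e$. With $\psi=2(\Phi-\Phi_0)$ and a suitable $\Phi_0$,

$$D=\bar D(1+d\cos\psi),\qquad S=\bar S(1+s_1\cos\psi+s_2\sin\psi),$$

where $0\le d\le1$ and $|s_1|\le1$.

Since $h$ is a nondecreasing function of $\cos\psi$, we have $\langle h\sin\psi\rangle=0$ and $\langle h\cos\psi\rangle\ge0$. Hence $\langle Sh\rangle\ge\bar S\,\langle(1-\cos\psi)h\rangle$. The last average is concave in $d$, so its minimum lies at an endpoint. At $d=0$ it equals $\epsilon^2$. At $d=1$ it equals

$$\left\langle\frac{\sin^2\psi}{1+\delta+\cos\psi}\right\rangle=1+\delta-\sqrt{(1+\delta)^2-1}=g(\epsilon)\le\epsilon^2.$$

Thus $\langle Sh\rangle\ge g(\epsilon)\bar S$. Finally, the average of $n_R$ over $\mathbf m$, $\boldsymbol\ell$ and $\Phi$ is $\frac23\bar S$. Combining this with Eqs. (16) and (18) and integrating over $\theta$ proves Eq. (15). $\square$

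At EicC, with the design value $\mathcal P=0.7$ [9], we have $g=0.91$ and $\eta\ge0.0128\,\kappa$. In the weak-signal limit, about 680 events of an $S$-wave $\frac12^-$ state then suffice for Eq. (11) to reach $5\sigma$, whatever the background. At JLab12, $g=0.084$, and the guarantee is eleven times weaker at the same $\mathcal P$. These are worst-case figures, and we do not claim that the constant in Eq. (15) is the best possible.

### D. Experimental effects

The following estimates refer to the leading term $2\eta N_S$, and each effect is considered separately.

*Unknown background amplitude.* Equation (11) requires the shape of $c/n_0$. If this is not known, choose $K$ functions $h_k(x)$ that are orthonormal with respect to the density $n_0$ measured in the sidebands, and form $T_k=\sum_{\rm events}fh_k$.

The calculation leading to Eq. (12) now gives a $\chi^2$ variable with $2K$ degrees of freedom and noncentrality $2\pi\sum_k|\int h_kc^*dx|^2$. This equals $2\eta N_S$ once the $h_k$ span $c/n_0$. For a given resonance hypothesis, twelve functions suffice at each $\theta$, because $c$ is antilinear in the twelve independent amplitudes of $B$. The price is a higher threshold, about $Z^2=80$ for $K=36$. It does not depend on the size of the background.

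*Background subtraction.* On a window $|\xi|<L$, replace $f$ by its component orthogonal to $1$ and $\xi$. Any background linear in $W$ then has zero mean, so its normalization need not be predicted. The odd and even parts of $f$ remain orthogonal. With $A=\arctan L$, they keep the following fractions of their squared norms:

$$k_{\rm odd}=\frac2\pi\left[A-\frac L{1+L^2}-\frac{6(L-A)^2}{L^3}\right],\qquad k_{\rm even}=\frac2\pi\left[A+\frac L{1+L^2}-\frac{2A^2}{L}\right].$$

At least the smaller of these fractions of $Z^2$ survives. It is 0.60 for a window of $\pm5\Gamma$ and 0.77 for $\pm10\Gamma$.

*Resolution and acceptance.* The Fourier transform of the line shape is proportional to $e^{-\Gamma\tau/2}$ for $\tau>0$ and vanishes for $\tau<0$. A Gaussian resolution $\sigma_W$ preserves this support, and hence the independence of the phase. By Parseval's theorem, $Z^2$ is multiplied by

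$$\Gamma\int_0^\infty e^{-\Gamma\tau-\sigma_W^2\tau^2}\,d\tau,$$

which is 0.76 for $\sigma_W=\Gamma/2$ and 0.55 for $\sigma_W=\Gamma$.

An acceptance that varies with $\boldsymbol\ell$ and $\Phi$ lowers the bound (15) by at most the ratio of its minimum to its maximum. An incoherent background no larger than $\nu n_0$ lowers it by at most a factor $1+\nu$.

*Overlapping states.* Destructive interference between $P_c(4440)$ and $P_c(4457)$ has been suggested as a reason for their absence [22]. Their normalized line shapes satisfy $\int f_1f_2\,dW=0$ and

$$\left|\int f_1f_2^*\,dW\right|=\frac{\sqrt{\Gamma_1\Gamma_2}}{|M_1-M_2+i(\Gamma_1+\Gamma_2)/2|}=0.53$$

for the central values of Ref. [1]. Applying this at each $x$ gives $Z^2\ge0.47\,(Z_1^2+Z_2^2)$ for the optimal joint weight. The two states therefore cannot cancel each other in the interference term.

## IV. SUMMARY

We have studied the identification of a weak pentaquark in $ep\to eJ/\psi p$ with the amplitudes added coherently. For an unknown phase, no cut can guarantee more than $Z^2=\bar\rho N_S/2$. The statistic (11) gives $Z^2\to2\eta N_S$ at every phase, and this is the best that any event weight can achieve for a weak signal.

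For $S$-wave states and the Pomeron amplitudes (2), between 22 and 116 resonance events suffice in this limit, using only $W$ and $t$. With polarized protons and the measured angles, Eq. (15) shows that no smooth background, whatever its size or spin structure, can drive the sensitivity per resonance event to zero.

The results assume a narrow resonance, quasi-real photons and a background that is smooth across the peak. A cusp inside the window, such as that at the $\Lambda_c\bar D^*$ threshold [23], must be included among the subtracted functions, and we have not evaluated the resulting loss. A forecast for a particular detector would also require a full simulation.

## References

[1] R. Aaij et al. (LHCb), Phys. Rev. Lett. **115**, 072001 (2015); **122**, 222001 (2019).

[2] F.-K. Guo, U.-G. Meißner, W. Wang and Z. Yang, Phys. Rev. D **92**, 071502 (2015); X.-H. Liu, Q. Wang and Q. Zhao, Phys. Lett. B **757**, 231 (2016).

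[3] Q. Wang, X.-H. Liu and Q. Zhao, Phys. Rev. D **92**, 034022 (2015); V. Kubarovsky and M. B. Voloshin, Phys. Rev. D **92**, 031502 (2015); M. Karliner and J. L. Rosner, Phys. Lett. B **752**, 329 (2016).

[4] A. Ali et al. (GlueX), Phys. Rev. Lett. **123**, 072001 (2019); S. Adhikari et al. (GlueX), Phys. Rev. C **108**, 025201 (2023).

[5] B. Duran et al., Nature **615**, 813 (2023); P. Chatagnon et al. (CLAS), Phys. Rev. C **113**, 065203 (2026).

[6] D. Winney et al. (JPAC), Phys. Rev. D **108**, 054018 (2023).

[7] M.-X. Duan, C. Gong, L. Qiu and Q. Zhao, arXiv:2409.10364; S. Clymton, S.-H. Kim and H.-C. Kim, arXiv:2606.11808.

[8] J. S. Alvarado et al., arXiv:2605.11690.

[9] D. P. Anderle et al., arXiv:2102.09222.

[10] Z. Yang, X. Cao, Y.-T. Liang and J.-J. Wu, arXiv:2003.06774.

[11] Y.-P. Xie, X. Cao, Y.-T. Liang and X. Chen, arXiv:2003.11729; K. Yu, D.-M. Li and J.-J. Wu, arXiv:2111.08901.

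[12] A. N. Hiller Blin et al. (JPAC), Phys. Rev. D **94**, 034002 (2016); D. Winney et al. (JPAC), Phys. Rev. D **100**, 034019 (2019).

[13] I. Strakovsky et al., Phys. Rev. C **108**, 015202 (2023).

[14] Q.-F. Lü et al., arXiv:2609.23300.

[15] A. I. Syamtomov, arXiv:2609.14027.

[16] D. Atwood and A. Soni, Phys. Rev. D **45**, 2405 (1992); M. Diehl and O. Nachtmann, Z. Phys. C **62**, 397 (1994).

[17] H. P. Yuen and V. W. S. Chan, Opt. Lett. **8**, 177 (1983); Ya. Azimov, J. Phys. G **37**, 023001 (2010).

[18] G. Panico, F. Riva and A. Wulzer, Phys. Lett. B **776**, 473 (2018).

[19] K. Schilling and G. Wolf, Nucl. Phys. B **61**, 381 (1973).

[20] D. E. Kharzeev, Phys. Rev. D **104**, 054015 (2021).

[21] W. M. Kloet, W.-T. Chiang and F. Tabakin, arXiv:nucl-th/9803042.

[22] X. Cao and J.-P. Dai, Phys. Rev. D **100**, 054033 (2019).

[23] M.-L. Du et al., Eur. Phys. J. C **80**, 1053 (2020).
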